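\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma,corollary,claim,observation}
\declaretheorem[sibling=theorem,style=definition]{definition}
\crefname{claim}{Claim}{Claims}
\crefname{observation}{Observation}{Observations}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\key}{\operatorname{key}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tO}{\tilde{O}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}:}

\title{Dynamic Graph Spanners:\\ Update Time Polynomial in the Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
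\maketitle

\begin{abstract}
We give a randomized algorithm for maintaining a sparse spanner of an $n$-vertex graph under edge insertions and deletions. For stretch $2k-1$ and $\tO(n^{1+1/k})$ edges, the best known expected amortized update times were $2^{O(k)}$, by Baswana, Khurana, and Sarkar [TALG 2012], and $O(k\log^2 n)$, by Forster and Goranci [STOC'19]. The first bound is exponential in the stretch, and the second grows polylogarithmically with the graph. Against an oblivious adversary, as in those works, we obtain the following.
\begin{itemize}
\item For the same stretch and size, the update time is $O(k^2\log\log n\cdot\log(k\log\log n))$.
\item With slightly more stretch or size, the update time is polynomial in $k$ and \emph{independent of $n$}. It is $O(k^2\log^2 k)$ for stretch $2k+1$ and $\tO(n^{1+1/k})$ edges, and $O(k^2\log k)$ for stretch $2k-1$ and $\tO(n^{1+(1+\eps)/k})$ edges, for any constant $\eps>0$.
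\item Under deletions only, the time per edge is $O(k\log(k\log\log n))$ for stretch $2k-1$ and $\tO(n^{1+1/k})$ edges, compared with the previous $O(k\log n)$.
\end{itemize}
The stretch and size bounds hold with certainty. Only the running time is random.
\end{abstract}

\tableofcontents

\section{Introduction}
A subgraph $H$ of an unweighted graph $G$ is a spanner of \emph{stretch} $s$ if distances in $H$ exceed those in $G$ by a factor of at most $s$~\cite{PS89}. Every $n$-vertex graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges~\cite{ADDJS93}, which is optimal under Erd\H{o}s's girth conjecture. A spanner with nearly this size can be computed in $O(k)$ expected time per edge~\cite{BS07}. We study how much time per edge is needed when the graph changes, and we show that a bound nearly quadratic in $k$ suffices, with little or no dependence on $n$.

Throughout, $2\le k=O(\log n)$, logarithms are to base $2$, and $\tO(\cdot)$ hides factors polylogarithmic in $n$. We use this notation only for the number of edges.

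\subsection{Fully Dynamic Spanners}
Update times independent of the size of the graph are known for only a few problems, such as maximal matching~\cite{Sol16} and $(\Delta+1)$-coloring~\cite{BGKLS22,HP22}. Spanners belong to this list when the stretch is a constant.

Ausiello, Franciosa, and Italiano~\cite{AFI06} initiated the study of dynamic spanners, for stretch $3$ and $5$. Elkin~\cite{Elk11} handled all $k$, with fast insertions but polynomial deletion time. Baswana, Khurana, and Sarkar~\cite{BKS12} gave two algorithms with stretch $2k-1$ and $\tO(n^{1+1/k})$ edges, whose expected amortized update times are $2^{O(k)}$ and $O(k^2\log^2 n)$. Forster and Goranci~\cite{FG19} improved the latter to $O(k\log^2 n)$, with $O(n^{1+1/k}\log n)$ edges. To our knowledge,
\[
\min\{2^{O(k)},\ O(k\log^2 n)\}
\]
has remained the best published bound; see the overview in~\cite{CP25}. This leaves a basic question: must an update time that is independent of $n$ be exponential in the stretch?

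\paragraph{Our Fully Dynamic Result} We show that it need not be. Our algorithm has a parameter $F$ that trades size for time.

\begin{restatable}[Fully Dynamic Algorithm]{theorem}{mainthm}\label{thm:main}
Let $2\le F\le n$ and $\Lambda=\log\bigl(2+\frac{\log n}{k\log F}\bigr)$. There is a randomized algorithm that explicitly maintains a $(2k-1)$-spanner with
\[
O\bigl(F\cdot k^3\Lambda^2\log(k\Lambda)\cdot n^{1+1/k}\bigr)
\]
edges of an initially empty $n$-vertex graph under edge insertions and deletions. The stretch and size bounds always hold. After $O(n)$ preprocessing time, the expected amortized update time against an oblivious adversary is $O(k^2\Lambda\log(k\Lambda))$.
\end{restatable}

\begin{restatable}{corollary}{maincor}\label{cor:main}
Each of the following is achievable in the setting of \cref{thm:main}.
\begin{enumerate}
\item[(a)] Stretch $2k-1$, size $\tO(n^{1+1/k})$, and update time $O(k^2\log\log n\cdot\log(k\log\log n))$.
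\item[(b)] Stretch $2k-1$, size $\tO(n^{1+(1+\eps)/k})$, and update time $O\bigl(k^2\log\frac2\eps\cdot\log(k\log\frac2\eps)\bigr)$, for any $\eps\in(0,1]$.
\item[(c)] Stretch $2k+1$, size $O(k^3\log^3k\cdot n^{1+1/k})$, and update time $O(k^2\log^2k)$.
\item[(d)] Stretch $2k-1$, size $\tO(n^{1+1/k})$, and update time $O\bigl(\min\{k,\frac{\log n}{\log\log n}\}\cdot\log n\bigr)$.
\end{enumerate}
\end{restatable}

Parts (b) and (c) replace the exponential dependence on $k$ in~\cite{BKS12} by a nearly quadratic one. In (b), the time remains polynomial in $k$ even for $\eps=2^{-k}$. Part (a) makes no concession in the stretch or in the exponent of the size, and it reduces the dependence on $n$ in~\cite{FG19} exponentially. Part (d) is faster than~\cite{FG19} by at least a logarithmic factor for every $k$.

There are two limitations. We do not remove the $\log\log n$ factor from (a), so for the exact trade-off the $2^{O(k)}$ bound is still better when $k$ is very small. Also, for large $k$, the polylogarithmic factor in our size bound is larger than the one in~\cite{FG19}.

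\subsection{Decremental Spanners}
When edges are only deleted, Forster and Goranci~\cite{FG19} maintain a $(2k-1)$-spanner of expected size $O(n^{1+1/k})$ in $O(k\log n)$ expected time per edge.

\paragraph{Our Decremental Result} At the price of a polylogarithmic factor in the size, we come close to the $O(k)$ time per edge of the static algorithm of~\cite{BS07}.

\begin{restatable}[Decremental Algorithm]{theorem}{decthm}\label{thm:dec}
There is a randomized algorithm that explicitly maintains a $(2k-1)$-spanner with $\tO(n^{1+1/k})$ edges of a graph with $n$ vertices and initially $m$ edges, under edge deletions. Its expected total time against an oblivious adversary is $O(n+mk\log(k\log\log n))$.
\end{restatable}

\paragraph{Other work on dynamic spanners} Worst-case update times were studied in~\cite{BK16,BFH19}, and adaptive adversaries in~\cite{BBG22,CP25}. Those algorithms provide guarantees that ours does not, and their update times are at least logarithmic in $n$.

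\section{Method Overview}
This section is informal. We recall the two earlier approaches, describe what stands in the way of improving them, and then outline our algorithm.

\subsection{Previous Methods}
\paragraph{Baswana et al.~\cite{BKS12}, $2^{O(k)}$ update time} This algorithm maintains $k$ levels of clusters. A vertex attaches to its cluster through a random edge, so an expensive change of cluster is correspondingly unlikely. An update on one level then causes a constant expected number of updates on the next. The constant compounds over the $k$ levels.

\paragraph{Forster and Goranci~\cite{FG19}, $O(k\log^2n)$ update time} This algorithm builds on random-shift clustering~\cite{MPX13} and the spanners derived from it~\cite{MPVX15,EN19}. Every vertex gets a random head start, and each vertex joins the center that reaches it first. The spanner consists of the cluster trees and a few edges from each vertex to nearby clusters. Under deletions, each vertex is processed $O(k\log n)$ times in expectation. Insertions are handled by the logarithmic method~\cite{BS80,BKS12}, which keeps the edges in decremental \emph{batches} of doubling sizes. This costs a second factor of $\log n$.

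\subsection{Obstacles to Removing the Logarithms}
\paragraph{Shrinking neighborhoods} The set of centers that compete for a vertex $v$ may halve $\Omega(\log n)$ times while $v$ keeps most of its edges. Each halving changes the center of $v$ with constant probability, and every neighbor must then be told.

\paragraph{Uncovered edges that move} Clustering a sparse sample leaves fewer competing centers, but some unsampled edges are then not covered. It is not enough that few edges are uncovered at each moment. They must be handled elsewhere, so we need to bound the number that are \emph{ever} uncovered.

\paragraph{Merging} An edge is reprocessed whenever its batch is merged. Merging $f$ batches at a time reduces the number of merges, but keeping $f$ batches of the same size multiplies the size of the spanner by $f$.

\subsection{Our Method}
\paragraph{Clustering along marked arcs} Each vertex receives a random rank, and a center of rank $x$ at distance $d$ costs $xb^d$. Each vertex joins its cheapest center. This is a discrete form of random-shift clustering, with $b\approx n^{1/k}$ (see~\cite{FGV21} for another discrete form). Our change is that each vertex marks only about $tb$ random outgoing arcs, and a path to a center must use marked arcs in all but its last step.

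Give a center at distance $d$ the weight $b^{-d}$. With the marking, the total weight seen by a vertex starts only a factor of about $t^k$ above the value at which we give up on that vertex. It can therefore halve only $O(k\log t)$ times. Each halving causes $O(1)$ expected changes, much as in Cohen's least-element lists~\cite{Coh97}. We will take $t$ to be polynomial in $k$ and $\Lambda$.

\paragraph{Marked arcs decide which clusters to connect to} A vertex $v$ keeps an edge to a neighboring cluster only if one of its marked arcs has already asked for that cluster. An edge that needs any other cluster is \emph{expelled} from the batch and inserted again. Over the whole deletion sequence, $v$ asks for only $O(bk\log t)$ clusters in expectation, far fewer than its number of marked arcs. A leave-one-out argument, in the style of the sampling lemmas of~\cite{KKT95,GW01}, then shows that only an $O(k\log t/t)$ fraction of the edges is ever expelled.

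An expelled edge continues to take part in the clustering until the adversary deletes it. Expulsions therefore never cause further expulsions within a batch. The general idea of running a decremental algorithm on a random subgraph, and treating the few remaining edges separately, goes back to work on connectivity~\cite{Tho99,AKL23}.

\paragraph{Denser batches need fewer spanner edges} Suppose that the average degree of a batch is about $D$ times $tn^{1/k}$. The unrestricted last step of a path then has $D$ times as many choices, so we can lower $b$ by a factor of $D^{1/(k-1)}$. The spanner of the batch shrinks by the same factor, and we can afford to keep that many batches before merging them. The density thus grows from $D$ to $D^{1+1/(k-1)}$ in one merge, and $O(k\log\log n)$ merges suffice. If we allow an extra factor of $n^{\eps/k}$ in the size, $O(k\log(2/\eps))$ merges suffice.

\section{Preliminaries}
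\paragraph{Model} We use a word RAM with $O(\log n)$-bit words that can draw a uniform integer from a polynomial range in constant time. Graphs are simple and undirected, on a fixed set of $n$ vertices. The adversary is oblivious: it fixes the update sequence in advance. An edge that is deleted and inserted again is treated as a new edge.

\paragraph{Spanners} A subgraph $H$ \emph{spans} an edge if it contains a walk of length at most $2k-1$ between the endpoints of that edge. If $H\subseteq G$ spans every edge of $G$, then it is a $(2k-1)$-spanner of $G$. We maintain $H$ as a union of edge sets, with a reference count for each edge.

\paragraph{Hash Tables} Dictionaries use universal hashing and take $O(1)$ expected amortized time per operation. They have their own random bits, which affect only the running time. Whenever we pick an arbitrary member of a set, we take the head of a linked list.

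\section{Definitions and Data Structures}\label{sec:defs}
This section and the next concern a single batch. Fix integers $t,a,b\le\poly(n)$ with $b^k\le\poly(n)$ and
\begin{equation}\label{eq:params}
t\ge k,\qquad a\ge b\ge2,\qquad ab^{k-1}\ge3n .
\end{equation}
Write $\Delta=ta$, $M=nta$, and $R=ab^{k-1}$. A \emph{batch} is a set $B$ of at most $M$ edges.

We first bound the degrees. Replace each vertex $v$ by $\lceil\deg_B(v)/\Delta\rceil$ copies, and distribute its edges so that each copy has at most $\Delta$ of them. The resulting simple graph $\Gamma$ has $N\le n+2M/\Delta=3n\le R$ vertices. Its edges correspond to those of $B$, and a walk in $\Gamma$ maps to a walk of the same length in $B$. It therefore suffices to work in $\Gamma$.

The edges are deleted in a fixed order, unknown to the algorithm. For the analysis, extend this order arbitrarily to all of $B$. \emph{Time} $\tau$ refers to the graph $\Gamma_\tau$ that remains after $\tau$ deletions. Each edge $\{u,v\}$ gives two \emph{arcs}, $(u,v)$ and $(v,u)$. We make the following independent random choices once, at the start.
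\begin{itemize}
\item Each vertex $c$ gets a \emph{rank} $x(c)$, uniform in $\{1,\dots,R\}$.
\item Each arc is \emph{marked} with probability $\sigma=b/a$.
\end{itemize}

\begin{definition}[Routes and keys]
A \emph{route} of $v$ at time $\tau$ is a walk $v=v_0,v_1,\dots,v_d$ in $\Gamma_\tau$, with $d\ge1$, in which every arc $(v_i,v_{i+1})$ with $i\le d-2$ is marked. It has \emph{length} $d$, \emph{center} $v_d$, \emph{cost} $x(v_d)b^d$, and \emph{key} $(x(v_d)b^d,v_d)$. It is \emph{valid} if its cost is less than $b^k$. Keys are compared lexicographically.

Let $\key_\tau(v)=(s_\tau(v),c_\tau(v))$ be the least key of a valid route of $v$. If there is no valid route, then $v$ is \emph{lost}, and we set $\key_\tau(v)=\infty$ and $s_\tau(v)=b^k$.
\end{definition}

Keys never decrease over time. A finite key determines the length of its route, and this length is at most $k-1$. For $\kappa=(s,c)$, let $\kappa^+=(bs,c)$ if $bs<b^k$, and let $\kappa^+=\infty$ otherwise. Also let $\infty^+=\infty$. Splitting off the first arc of a route gives, at every time,
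\begin{equation}\label{eq:rec}
\key(v)=\min\Bigl\{\min_{u\text{ adjacent to }v}(x(u),u)^+,\ \ \min_{(v,u)\text{ marked}}\key(u)^+\Bigr\}.
\end{equation}
If $v$ is not lost, an edge $\{v,u\}$ that attains the minimum \emph{supports} $v$. It does so \emph{directly} if it attains it in the first term, and \emph{indirectly} otherwise. One supporting edge is the \emph{parent edge} of $v$. An indirect support leads to a vertex with the same center and a route that is one step shorter. Hence:

\begin{observation}\label{obs:parent}
If $v$ is not lost, then at most $k-1$ parent edges lead from $v$ to $c_\tau(v)$.
\end{observation}

\begin{definition}[Requests]
An arc $(v,u)$ of $\Gamma_\tau$ \emph{requests} the center $c_\tau(u)$ at time $\tau$ if $\key_\tau(u)<\key_\tau(v)$. Let $C_\tau(v)$ be the set of centers requested by marked arcs leaving $v$ at times up to and including $\tau$. Let $C(v)$ be the final such set.
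\end{definition}

Every edge of the batch starts out \emph{owned}, and remains so until it is deleted or \emph{expelled}. An expelled edge stays in $\Gamma_\tau$ until it is deleted. Thus none of the definitions above depends on expulsions.

Each vertex $v$ stores its key, its adjacency list, and a doubly linked list of its supporting edges, whose head is the parent edge. A dictionary stores the pairs $(v,c)$ with $c\in C_\tau(v)$. With each pair it keeps a doubly linked list of the owned edges $\{v,u\}$ whose arc $(v,u)$ currently requests $c$. The head of this list, if there is one, is the \emph{representative} of $(v,c)$.

\section{Maintaining One Batch}\label{sec:batch}
The goal of this section is the following theorem.

\begin{theorem}[Batch Structure]\label{thm:batch}
Assume \eqref{eq:params}, and let $B$ be a batch whose edges are deleted in a fixed order. There is a randomized data structure that reports each edge it expels and maintains a set $H_B$ of undeleted edges of $B$, such that:
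\begin{enumerate}
\item At all times, $H_B$ spans every owned edge and $|H_B|\le6ntb$.
\item The expected number of edges ever expelled is at most $400M\,\frac{k\log t}{t}$.
\item The expected total time, including construction, is $O(Mk\log t)$.
\end{enumerate}
\end{theorem}

\subsection{Algorithm}
At each time $\tau$, including $\tau=0$, we expel every owned edge that meets one of these conditions:
\begin{itemize}
\item[(E1)] Both of its endpoints are lost.
\item[(E2)] One of its endpoints $v$ has $|C_\tau(v)|>tb$.
\item[(E3)] One of its arcs $(v,u)$ requests a center outside $C_\tau(v)$.
\end{itemize}
The set $H_B$ consists of all parent edges and all representatives.

We maintain the keys with support lists, as in an Even--Shiloach tree~\cite{ES81}. Keys that change are recomputed with buckets~\cite{Dia69}, which avoids a priority queue. The \emph{level} of a finite key $(s,c)$ is $\lfloor\log_bs\rfloor\in\{1,\dots,k-1\}$. If $\kappa^+$ is finite, its level is one more than that of $\kappa$. We compute the levels of the keys $(x(u),u)^+$ at the start, in $O(k)$ time per vertex, and from then on carry the level along with each key. To construct the structure, we call \textsc{Settle} on the set of all vertices.

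\begin{algorithm}[H]
\caption{Procedure $\textsc{Delete}(e)$}
\begin{algorithmic}[1]
\small
\State Remove $e$ from $\Gamma$ and from all lists, and set $A=\emptyset$.
\While{some vertex $u\notin A$ that was not lost has an empty support list}
\State Add $u$ to $A$.
\State For each edge $\{v,u\}$ that supports $v$ indirectly, remove it from the support list of $v$.
\EndWhile
\If{$A\ne\emptyset$} $\textsc{Settle}(A)$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{Procedure $\textsc{Settle}(A)$}
\begin{algorithmic}[1]
\small
\For{$v\in A$}
\State Set $\key(v)$ by \eqref{eq:rec}, omitting the terms $\key(u)^+$ with $u\in A$.
\EndFor
\For{$i=1,\dots,k-1$}
\For{each $u\in A$ whose key has level $i$, and each marked arc $(v,u)$ with $v\in A$}
\State $\key(v)=\min\{\key(v),\key(u)^+\}$
\EndFor
\EndFor
\State Rebuild the support lists of the vertices in $A$.
\State Recompute the requests of all edges incident to $A$, and update the sets $C_\tau(\cdot)$.
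\State Apply (E1)--(E3), and update the request lists and $H_B$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:impl}
These procedures maintain the objects of \cref{sec:defs} correctly. They perform $O(M+\Delta Y)$ elementary and dictionary operations in total, where $Y$ is the total number of changes of $\key_\tau(v)$, over all vertices and times.
\end{lemma}
\begin{proof}
Consider a deletion and a vertex $v$ that was not lost. We claim that $v$ keeps its key if and only if one of its old supporting edges survives and is either direct or leads to a vertex that keeps its key. Sufficiency follows from \eqref{eq:rec}, because keys never decrease.

For necessity, take an edge $\{v,u\}$ that supports the unchanged key of $v$ after the deletion. If it is direct, it was a support before. Otherwise,
\[
\key_{\rm new}(u)^+=\key(v)\le\key_{\rm old}(u)^+\le\key_{\rm new}(u)^+ .
\]
So the edge was a support before, and $u$ kept its key. This proves the claim.

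Indirect supports lead to strictly smaller keys. By induction on the old key, \textsc{Delete} therefore puts into $A$ exactly the vertices whose keys change. The argument also shows that the support lists of the other vertices are correct afterwards.

In \textsc{Settle}, each tentative finite key is the key of a valid route, so it is never smaller than the true key. A true key of level $i$ comes from a direct support, from a vertex outside $A$, or from a vertex of $A$ whose true key has level $i-1$. By induction on $i$, every true key of level at most $i$ is in place before iteration $i$. With one bucket per level, each vertex of $A$ is scanned in at most one iteration. Lines 1--7 thus take $O(k+\Delta|A|)=O(\Delta|A|)$ operations, as $k\le t\le\Delta$.

Requests change only on edges incident to $A$, and the sets $C_\tau(v)$ only grow. Hence (E1) and (E3) need to be tested only on those edges. Condition (E2) requires one scan of the edges of $v$, when $|C_\tau(v)|$ first exceeds $tb$. A deletion therefore costs $O(1+\Delta|A|)$ apart from these scans, which cost $O(N\Delta)$ in total. The construction costs $O(n+N\Delta)=O(M)$.
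\end{proof}

\subsection{Number of Candidate Centers}
Fix a vertex $v$. We bound the number of its key changes and the size of $C(v)$ through one quantity.

Let $\delta_\tau(c)$ be the least length of a route of $v$ with center $c$ at time $\tau$, valid or not. Set $\delta_\tau(c)=\infty$ if there is no such route of length at most $k$. These values do not decrease with $\tau$, they do not depend on the ranks, and
\[
s_\tau(v)=\min\Bigl\{b^k,\ \min_c x(c)\,b^{\delta_\tau(c)}\Bigr\}.
\]

\begin{definition}
For $\lambda\ge1$, let $P_\lambda(v)$ be the set of pairs $(c,d)$, with $d$ an integer, such that $d\ge\delta_\tau(c)$ and $x(c)b^d\le\lambda s_\tau(v)$ hold together at some time $\tau$.
\end{definition}

\begin{lemma}\label{lem:cand}
For every $v$ and every $\lambda\ge1$, we have $\E|P_\lambda(v)|\le66\lambda k\log t$.
\end{lemma}

Define the weight $Z_\tau=\sum_cb^{-\delta_\tau(c)}$, and let $z=R/b^k=a/b\ge1$. To prove \cref{lem:cand}, we first use only the randomness of the ranks.

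\begin{lemma}\label{lem:epoch}
For every fixed choice of the marks, $\E|P_\lambda(v)|\le22\lambda\bigl(1+\log(1+Z_0/z)\bigr)$.
\end{lemma}
\begin{proof}
Once the marks are fixed, $Z_\tau$ is a fixed non-increasing sequence. Divide the times into \emph{epochs}. The times with $Z_\tau<2z$ form the last epoch, and the others are grouped by the value of $\lfloor\log(Z_\tau/z)\rfloor$. There are at most $1+\log(1+Z_0/z)$ epochs, each an interval. It suffices to show that an epoch $[\alpha,\omega]$ contributes at most $22\lambda$ pairs in expectation.

For a vertex $c$, let
\[
s^{(c)}=\min\Bigl\{b^k,\ \min_{c'\ne c}x(c')\,b^{\delta_\omega(c')}\Bigr\}.
\]
This is independent of $x(c)$, and $s_\tau(v)\le s^{(c)}$ throughout the epoch. A pair $(c,d)$ contributed by the epoch satisfies $d\ge\delta_\alpha(c)$ and $x(c)\le\lambda s^{(c)}/b^d$. The latter event has probability at most $\lambda\E[s^{(c)}]/(Rb^d)$. Summing over $c$ and over $d\ge\delta_\alpha(c)$, and using $b\ge2$, the expected contribution is at most
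\begin{equation}\label{eq:contrib}
\frac{2\lambda Z_\alpha}{R}\,\max_c\E[s^{(c)}].
\end{equation}
In the last epoch, $Z_\alpha<2z$ and $s^{(c)}\le b^k=R/z$, so \eqref{eq:contrib} is at most $4\lambda$.

In any other epoch, $Z_\alpha<2Z_\omega$ and $Z_\omega\ge2z\ge2$. A single center has weight at most $1/b$, so the centers other than $c$ have total weight at least $Z_\omega/2$ at time $\omega$. For $0\le\theta<b^k$ and $c'$ with $\delta_\omega(c')<\infty$, we have $\theta b^{-\delta_\omega(c')}<R$, and hence
\[
\Pr\bigl[x(c')b^{\delta_\omega(c')}\le\theta\bigr]=\frac{\lfloor\theta b^{-\delta_\omega(c')}\rfloor}{R}\ge\frac{\theta b^{-\delta_\omega(c')}-1}{R}.
\]
The ranks are independent and $N\le R$. Therefore
\[
\Pr[s^{(c)}>\theta]\le\exp\Bigl(\frac NR-\frac{\theta Z_\omega}{2R}\Bigr)\le e\cdot\exp\Bigl(-\frac{\theta Z_\omega}{2R}\Bigr).
\]
For $\theta\ge b^k$ this probability is zero. Integrating over $\theta$ gives $\E[s^{(c)}]\le2eR/Z_\omega$. So \eqref{eq:contrib} is at most $8e\lambda<22\lambda$.
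\end{proof}

\begin{proof}[Proof of \cref{lem:cand}]
In a shortest route $v_0,\dots,v_d$ to a given center, the vertices $v_0,\dots,v_{d-1}$ are distinct. There are at most $\Delta^{d-1}$ choices for this path, and each has all its arcs marked with probability $\sigma^{d-1}$. The last step has at most $\Delta$ choices. Since $\Delta\sigma=tb$,
\[
\E[Z_0]\le\sum_{d=1}^k\frac{\Delta(tb)^{d-1}}{b^d}=z\sum_{d=1}^kt^d\le2zt^k .
\]
By \cref{lem:epoch} and Jensen's inequality,
\[
\E|P_\lambda(v)|\le22\lambda\bigl(1+\log(1+2t^k)\bigr)\le22\lambda(3+k\log t)\le66\lambda k\log t .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:changes}
The expected number of key changes at $v$ is at most $66k\log t$. Moreover, $\E|C(v)|\le66bk\log t$.
\end{lemma}
\begin{proof}
Keys never decrease, so $v$ has at most as many changes as distinct finite keys. Each such key, with center $c$ and route length $d$, gives a different pair $(c,d)\in P_1(v)$.

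Now suppose that a marked arc $(v,u)$ requests $c$ at time $\tau$. Then $u$ has a route to $c$ of some length $d\le k-1$, with $x(c)b^d=s_\tau(u)\le s_\tau(v)$. Prepending $(v,u)$ shows that $\delta_\tau(c)\le d+1$. Also $x(c)b^{d+1}\le bs_\tau(v)$, so $(c,d+1)\in P_b(v)$. Thus $|C(v)|\le|P_b(v)|$. Both bounds now follow from \cref{lem:cand}.
\end{proof}

\subsection{Number of Expelled Edges}
The main case is (E3). An arc leaving $v$ is \emph{missed} if, at some time $\tau$, it requests a center outside $C_\tau(v)$. By definition, a marked arc is never missed.

\begin{lemma}\label{lem:missed}
The expected number of missed arcs leaving $v$ is at most $66ak\log t$.
\end{lemma}

The difficulty is that the marks at $v$ affect both the key of $v$ and the keys of its neighbors. Fix the ranks and the marks of all arcs that do not leave $v$. Let $Q$ be the set of marked arcs leaving $v$, and use a superscript to show the dependence on $Q$.

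\begin{claim}\label{clm:mono}
Suppose that $e=(v,u)$ requests $c$ at time $\tau$ under $Q$. Then it also requests $c$ at time $\tau$ under every subset of $Q$, and under $Q\cup\{e\}$.
\end{claim}
\begin{proof}
All keys in this proof are at time $\tau$. Every route under $\emptyset$ is a route under $Q$. Consider a valid route of $u$ under $Q$ that is not a route under $\emptyset$. It uses an arc of $Q$ before its last step, so it has a proper suffix that is a route of $v$. Its key therefore exceeds $\key^Q(v)$. It follows that, for every $Q$,
\begin{equation}\label{eq:crit}
e\text{ makes a request under }Q\iff\key^\emptyset(u)<\key^Q(v),
\end{equation}
and that the requested center is then the center of $\key^\emptyset(u)$. Shrinking $Q$ can only increase $\key^Q(v)$. This proves the statement about subsets.

Let $Q'=Q\cup\{e\}$. If $\key^{Q'}(v)=\key^Q(v)$, then \eqref{eq:crit} shows that $e$ makes a request under $Q'$. Otherwise, a best route of $v$ under $Q'$ uses $e$ before its last step, so it has a proper suffix that is a route of $u$. Then $\key^{Q'}(u)<\key^{Q'}(v)$, and again $e$ makes a request. In both cases the center is that of $\key^\emptyset(u)$, which is $c$.
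\end{proof}

\begin{proof}[Proof of \cref{lem:missed}]
For an arc $e$ leaving $v$, let $\mathcal A_e$ be the event that $e$ is missed under $Q\setminus\{e\}$. This event is independent of the mark of $e$. The arc $e$ is missed exactly when $e\notin Q$ and $\mathcal A_e$ holds. Call $e$ \emph{pivotal} if $e\in Q$ and $\mathcal A_e$ holds. Then
\begin{equation}\label{eq:loo}
\E[\#\text{missed}]=(1-\sigma)\sum_e\Pr[\mathcal A_e]\le\frac1\sigma\,\E[\#\text{pivotal}].
\end{equation}

We show that there are at most $|C^Q(v)|$ pivotal arcs. For each pivotal $e$, choose a time $\tau_e$ at which $e$ requests, under $Q\setminus\{e\}$, a center $c_e\notin C^{Q\setminus\{e\}}_{\tau_e}(v)$. By \cref{clm:mono}, $e$ makes the same request under $Q$. Hence $c_e\in C^Q(v)$.

Suppose that distinct pivotal arcs $e,e'$ have $c_e=c_{e'}$, with $\tau_{e'}\le\tau_e$. The arc $e'$ requests $c_e$ at time $\tau_{e'}$ under $Q$. By \cref{clm:mono}, it does so under $Q\setminus\{e\}$ as well, where it is still marked. This puts $c_e$ in $C^{Q\setminus\{e\}}_{\tau_e}(v)$, a contradiction. So the centers $c_e$ are distinct.

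Finally, average \eqref{eq:loo} over the choices that we fixed. By \cref{lem:changes}, the expected number of missed arcs is at most $(a/b)\cdot66bk\log t$.
\end{proof}

\begin{lemma}\label{lem:lost}
The expected number of edges at $v$ that are still present when $v$ first becomes lost is at most $2a$.
\end{lemma}
\begin{proof}
A neighbor $u$ with $x(u)<b^{k-1}$ gives $v$ a valid route of length one. Each neighbor has this property independently, with probability $(b^{k-1}-1)/R\ge1/(2a)$. List the neighbors of $v$ in the reverse of the order in which their edges to $v$ are deleted. When $v$ is lost, its remaining neighbors form a prefix of this list in which none has the property. The longest such prefix has expected length at most $2a$.
\end{proof}

\subsection{Proof of \cref{thm:batch}}
\begin{proof}[Proof of \cref{thm:batch}]
Let $\{u,v\}$ be an owned edge with $\key_\tau(u)\le\key_\tau(v)$. By (E1), $u$ is not lost. If the keys are equal, then $u$ and $v$ have the same center, and \cref{obs:parent} gives a walk of length at most $2k-2$ between them. Otherwise, $(v,u)$ requests $c=c_\tau(u)$. By (E3), $c\in C_\tau(v)$, so $(v,c)$ has a representative $\{v,u'\}$, with $c_\tau(u')=c$. Going from $v$ to $u'$, then to $c$, and then to $u$ takes at most $1+2(k-1)$ edges of $H_B$.

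By (E2), each vertex has at most $tb$ representatives. It also has at most one parent edge. Hence $|H_B|\le N(1+tb)\le6ntb$, which proves part 1.

For part 2, charge each expelled edge to an endpoint responsible for its expulsion. The expected charge to $v$ is at most $2a$ from (E1), by \cref{lem:lost}. It is at most $66ak\log t$ from (E3), by \cref{lem:missed}. By Markov's inequality and \cref{lem:changes}, the expected charge from (E2) is at most
\[
\Delta\cdot\Pr[|C(v)|>tb]\le ta\cdot\frac{66bk\log t}{tb}=66ak\log t .
\]
Summing over at most $3n$ vertices gives at most $400\,nak\log t=400M(k\log t)/t$.

Part 3 follows from \cref{lem:impl,lem:changes}, because $\Delta\,\E[Y]\le66N\Delta k\log t=O(Mk\log t)$.
\end{proof}

\section{Fully Dynamic Algorithm}\label{sec:full}
We now combine batch structures to obtain the main theorem.
\mainthm*

\subsection{Algorithm}
The batches are arranged in \emph{tiers} $0,1,\dots,J$. Let $y=(3n)^{1/k}$ and $a_0=\lceil y\rceil$. For $j=0,1,\dots$, define
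\[
D_j=\frac{a_j}{y},\qquad
b_j=\max\bigl\{2,\ \lceil yD_j^{-1/(k-1)}\rceil\bigr\},\qquad
f_j=\lceil FD_j^{1/(k-1)}\rceil,\qquad
a_{j+1}=f_ja_j .
\]
Let $J$ be the first index with $a_J\ge n$. Let $t\ge4$ be the least integer with
\begin{equation}\label{eq:t}
\frac{t}{\log t}\ge800\,k(J+1),
\end{equation}
and let $M_j=nta_j$. A structure of tier $j$ is the structure of \cref{thm:batch} with parameters $t,a_j,b_j$ and fresh random bits.

These parameters satisfy \eqref{eq:params}. Indeed, $t\ge k$, and $D_j\ge1$ gives $2\le b_j\le\lceil y\rceil\le a_j$. Also,
\[
a_jb_j^{k-1}\ge yD_j\cdot y^{k-1}/D_j=3n .
\]
All the parameters are polynomially bounded, and so is $b_j^k\le(2y)^k=2^k\cdot3n$.

Besides the structures, we keep a \emph{buffer} and a \emph{queue} of edges. Every edge of $G$ is in the queue, in the buffer, or owned by exactly one live structure. The spanner $H$ is the union of the buffer and the sets $H_B$ of the live structures.

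An inserted edge is put in the queue. A deleted edge is removed from the buffer if it is there. It is also deleted from every live structure whose batch contains it, whether or not that structure still owns it; each edge keeps a list of these structures. Any edge that a structure expels is put in the queue.

We finish each update by calling \textsc{Arrive} on edges taken from the queue, until the queue is empty. Each call is an \emph{arrival}. The counter $\ell$ starts at zero.

\begin{algorithm}[H]
\caption{Procedure $\textsc{Arrive}(e)$}
\begin{algorithmic}[1]
\small
\State Add $e$ to the buffer, and set $\ell=\ell+1$.
\If{$M_0$ divides $\ell$}
\State Let $j=j(\ell)$ be the largest index in $\{0,\dots,J\}$ such that $M_j$ divides $\ell$.
\State Let $\mathcal S$ be the set of live structures of tiers below $j$, or of all tiers if $j=J$.
\State Let $B$ consist of the edges in the buffer and the edges owned by structures in $\mathcal S$.
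\State Empty the buffer and discard the structures in $\mathcal S$.
\State Build a structure of tier $j$ on $B$, and put the edges it expels in the queue.
\EndIf
\end{algorithmic}
\end{algorithm}

The set $B$ is a legal batch. If $j=J$, then $|B|\le n^2\le M_J$. If $j<J$, then the buffer and all tiers below $j$ were empty just after arrival $\ell-M_j$, or at the start if $\ell=M_j$. Every edge of $B$ has arrived since then, so $|B|\le M_j$.

\subsection{Number of Tiers and Size}
\begin{lemma}\label{lem:tiers}
We have $J+1=O(k\Lambda)$ and $t=O(k^2\Lambda\log(k\Lambda))$.
\end{lemma}
\begin{proof}
Let $w_j=\log D_j+(k-1)\log F$. From $D_{j+1}\ge FD_j^{k/(k-1)}$ we get $w_{j+1}\ge\frac k{k-1}w_j$. So $w_j$ at least doubles every $k-1$ steps, starting from $w_0\ge(k-1)\log F$. Once $w_j\ge\log n+(k-1)\log F$, we have $a_j\ge D_j\ge n$. Therefore
\[
J\le(k-1)\Bigl\lceil\log\Bigl(1+\frac{\log n}{(k-1)\log F}\Bigr)\Bigr\rceil\le(k-1)(\Lambda+2).
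\]
Since $\Lambda\ge1$, the bound on $J+1$ follows. The bound on $t$ then follows from \eqref{eq:t}.
\end{proof}

\begin{lemma}\label{lem:size}
After every update, $H$ is a $(2k-1)$-spanner of $G$ with $O(Ft(J+1)\,n^{1+1/k})$ edges.
\end{lemma}
\begin{proof}
The queue is empty, so each edge of $G$ is in the buffer or is owned by a structure that spans it. Deletions are passed to all structures that contain the edge, so $H\subseteq G$.

For $j<J$, we have $D_j<n/y<y^{k-1}$, and so $yD_j^{-1/(k-1)}\ge1$. Rounding therefore increases each of $b_j$ and $f_j$ by a factor of at most two, which gives $f_jb_j\le4Fy$. There are fewer than $f_j$ live structures of tier $j$, since all of them are discarded at every multiple of $M_{j+1}=f_jM_j$. By \cref{thm:batch}, they contribute at most $24Fnty$ edges in total.

Tier $J$ has at most one live structure, which contributes at most $12nty$ edges. The buffer holds fewer than $M_0\le2nty$ edges. Finally, $y=O(n^{1/k})$.
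\end{proof}

\subsection{Number of Arrivals}
Expelled edges arrive again and may be expelled again. We show that this at most doubles the number of arrivals.

Fix a sequence of $U$ updates, and let $I$ be the total number of arrivals, which a priori could be infinite. Let $\mu_\ell=M_{j(\ell)}$ if $M_0$ divides $\ell$, and let $\mu_\ell=0$ otherwise. This sequence is deterministic, and for every $L$,
\begin{equation}\label{eq:mu}
\sum_{\ell\le L}\mu_\ell\le\sum_{j=0}^JM_j\Bigl\lfloor\frac L{M_j}\Bigr\rfloor\le(J+1)L .
\end{equation}

\begin{observation}\label{obs:oblivious}
Condition on the entire execution up to the moment at which a new structure draws its random bits. Its batch is then fixed. So is the order in which the adversary will delete the edges of that batch. Nothing else in the algorithm affects the structure until it is discarded, and discarding it only ends its execution early. Hence the bounds of \cref{thm:batch} hold under this conditioning.
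\end{observation}

\begin{lemma}\label{lem:arrivals}
We have $\E[I]\le2U$. In particular, every update terminates with probability one.
\end{lemma}
\begin{proof}
Let $X_\ell$ be the number of edges ever expelled by the structure built at arrival $\ell$, or zero if no such structure is built. The event $I\ge\ell$ is determined before that structure draws its random bits. By \cref{obs:oblivious}, \cref{thm:batch}, and \eqref{eq:t},
\[
\E[X_\ell]\le\Pr[I\ge\ell]\cdot\frac{\mu_\ell}{2(J+1)} .
\]
Fix $L$ and let $I_L=\min\{I,L\}$. Each of the first $L$ arrivals comes from an insertion or from an expulsion by a structure built earlier. So $I_L\le U+\sum_{\ell\le L}X_\ell$. Taking expectations and using \eqref{eq:mu},
\[
\E[I_L]\le U+\frac1{2(J+1)}\,\E\Bigl[\sum_{\ell\le I_L}\mu_\ell\Bigr]\le U+\frac12\E[I_L].
\]
Since $I_L$ is bounded, $\E[I_L]\le2U$. The lemma follows by letting $L\to\infty$.
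\end{proof}

\subsection{Proofs of \cref{thm:main} and \cref{cor:main}}
\begin{proof}[Proof of \cref{thm:main}]
The stretch and size bounds follow from \cref{lem:tiers,lem:size}. Preprocessing only computes the parameters and creates empty lists.

Charge to each structure the time spent gathering its batch, building it, passing deletions to it, updating $H$ on its behalf, and discarding it. By \cref{obs:oblivious} and \cref{thm:batch}, the structure built at arrival $\ell$ has expected charge $O(\mu_\ell k\log t)$, conditioned on $I\ge\ell$. The remaining work is $O(1)$ in expectation per update and per arrival. By \eqref{eq:mu} and \cref{lem:arrivals}, the expected total time is
\[
O(U+\E[I])+O(k\log t)\cdot\E\Bigl[\sum_{\ell\le I}\mu_\ell\Bigr]=O\bigl((J+1)\,k\log t\cdot U\bigr).
\]
By \cref{lem:tiers}, this is $O(k^2\Lambda\log(k\Lambda)\cdot U)$.
\end{proof}

\begin{proof}[Proof of \cref{cor:main}]
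In all cases $k^3\Lambda^2\log(k\Lambda)$ is polylogarithmic in $n$.

For (a), take $F=2$, so that $\Lambda=O(\log\log n)$.

For (b), take $F=\max\{2,n^{\eps/k}\}$, so that $\Lambda\le\log(2+1/\eps)$.

For (c), apply the theorem with $k+1$ in place of $k$ and with $F=\max\{2,n^{1/(k(k+1))}\}$. Then $\Lambda\le\log(k+2)$ and $Fn^{1/(k+1)}\le2n^{1/k}$.

For (d), let $k_0=\lfloor\log n/\log\log n\rfloor$. Since $n^{1/k_0}$ is polylogarithmic, we may replace $k$ by $\min\{k,k_0\}$. Take $F=\log n$. The inequality $\log(2+r)\le1+r$ gives $k\Lambda\le k+\log n/\log\log n=O(k_0)$. So the update time is $O(k\cdot k_0\log k_0)=O(k\log n)$.
\end{proof}

\section{Decremental Algorithm}
Without insertions, almost all edges can stay in a single batch.
\decthm*
\begin{proof}[Proof of \cref{thm:dec}]
Let $T\ge1$ be the update time bound in \cref{cor:main}(a), and let $t\ge4$ be the least integer with $t/\log t\ge kT$. Then $t=\poly(k,\log\log n)$. Let $b=\lceil(3n)^{1/k}\rceil$. If $m\le ntb$, the graph itself has $\tO(n^{1+1/k})$ edges, and we keep all of them.

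Otherwise, let $a=\lceil m/(nt)\rceil\ge b$. Then \eqref{eq:params} holds and $m\le M\le2m$. Build the structure of \cref{thm:batch} on all the edges. Insert every edge that it expels into an independent instance of the algorithm of \cref{cor:main}(a). Pass each deletion to the batch structure, and also to this instance if it contains the edge. The union of the two outputs spans every edge and has $\tO(n^{1+1/k})$ edges.

The batch structure takes $O(mk\log t)$ expected time and expels at most $800m/T$ edges in expectation. Each expelled edge causes at most two updates to the fully dynamic instance. These updates are independent of that instance's random bits, so its expected total time is $O(n+m)$. Since $\log t=O(\log(k\log\log n))$, the theorem follows.
\end{proof}

\end{document}
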